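\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mcp}{\mathcal{P}}
\newcommand{\pc}{\mathrm{PC}}

\title{Hedgegraph Partition Connectivity without Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Chekuri, Wang, and Zhu showed that the partition connectivity of a hedgegraph is computable in polynomial time, and that the classical theorems on packing trees and covering by forests carry over to hedgegraphs. Their proofs use submodular minimization, matroid intersection, and matroid base packing and covering. We derive these results from one short argument that uses no outside theorem. We keep $k$ forests and repeatedly move a hedge into a forest in which it joins two components, always preferring the hedge that has moved least often. The pigeonhole principle then yields a partition certifying that the forests are optimal.
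\end{abstract}

\section{Introduction}\label{sec:intro}

Links in a network often share a resource and fail together. Hedgegraphs model this by bundling several edges or hyperedges into one unit, called a hedge \cite{CDPRV07,GKP17}. Minimum cuts become difficult in this model: the cut function need not be submodular \cite{GKP17}, and the Exponential Time Hypothesis rules out a polynomial-time algorithm \cite{JLMPS23}. Chandrasekaran, Chekuri, Wang, and Zhu \cite{CCWZ25} showed that a measure based on partitions behaves much better. The purpose of this note is to give an elementary proof of their theorems about that measure.

A \emph{hedgegraph} $G=(V,E)$ has a finite vertex set $V$ and a finite family $E$ of \emph{hedges}. A hedge is a non-empty set of \emph{hyperedges}, which are non-empty subsets of $V$. We write $n:=|V|$, $m:=|E|$, and $p:=\sum_{e\in E}\sum_{h\in e}|h|$, and we assume $n\ge2$ and $m\ge 1$. A \emph{sub-hedgegraph} is a hedgegraph $(V,A)$ with $A\subseteq E$.

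\paragraph{Partitions and Trimmings.}
For a partition $\mcp$ of $V$, let $\delta(\mcp)$ consist of the hedges having a hyperedge that meets at least two parts, and let $E[\mcp]:=E\setminus\delta(\mcp)$. The \emph{partition connectivity} of $G$ is
\[
\pc_G:=\min_{\mcp:\ |\mcp|\ge2}\left\lfloor\frac{|\delta(\mcp)|}{|\mcp|-1}\right\rfloor ,
\]
and $G$ is \emph{$k$-partition connected} when $\pc_G\ge k$. A \emph{trimming} of a hedge $e$ is an edge whose two distinct ends lie in a common hyperedge of $e$. To trim a set of hedges is to replace each of them by one of its trimmings. The set is \emph{acyclic-trimmable} if the resulting multigraph can be made a forest.

\subsection{Results}\label{sec:results}

We reprove Theorems 1--4 and Corollary 1 of \cite{CCWZ25}, with the same numbering. Throughout, $k$ is a positive integer.

\paragraph{Partition Connectivity.}
The main algorithmic statement is the following.

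\begin{restatable}{theorem}{thmcompute}\label{thm:compute}
Given a hedgegraph $G$, the value $\pc_G$ can be found deterministically in polynomial time.
\end{restatable}

The next three statements extend the theorems of Tutte \cite{Tut61} and Nash-Williams \cite{NW61,NW64} for graphs, and those of Frank, Kir\'aly, and Kriesell \cite{FKK03} for hypergraphs.

\begin{restatable}{theorem}{thmdecompose}\label{thm:decompose}
We have $\pc_G\ge k$ if and only if there are pairwise disjoint sets $E_1,\dots,E_k\subseteq E$ such that every $(V,E_i)$ is $1$-partition connected.
\end{restatable}

\begin{restatable}{theorem}{thmtrim}\label{thm:trim}
We have $\pc_G\ge1$ if and only if some subset of $E$ can be trimmed to a spanning tree on $V$.
\end{restatable}

\begin{restatable}{theorem}{thmcover}\label{thm:cover}
The set $E$ splits into $k$ (possibly empty) acyclic-trimmable sets if and only if every partition $\mcp$ of $V$ satisfies $|E[\mcp]|\le k(n-|\mcp|)$.
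\end{restatable}

\paragraph{Implications for Orientations.}
An \emph{orientation} of $G$ selects one hyperedge from each hedge, together with a \emph{head} vertex in that hyperedge. It is \emph{rooted $k$-out-hyperarc connected} at $r\in V$ if, whenever $r\in U\subsetneq V$, at least $k$ selected hyperedges meet $U$ and have their heads outside $U$.

\begin{restatable}{corollary}{cororient}\label{cor:orient}
For any $r\in V$, we have $\pc_G\ge k$ if and only if $G$ has an orientation that is rooted $k$-out-hyperarc connected at $r$.
\end{restatable}

\paragraph{Forest Packings.}
All five statements follow in a few lines from one min-max relation. A \emph{$k$-packing} consists of forests $F_1,\dots,F_k$ on $V$ in which every edge is a trimming of a designated hedge, its \emph{owner}, and no hedge owns more than one edge in total. Its \emph{size} is $\sum_i|F_i|$, where $|F_i|$ counts edges.

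\begin{restatable}{theorem}{thmminmax}\label{thm:minmax}
The largest size of a $k$-packing equals the minimum of $|\delta(\mcp)|+k(n-|\mcp|)$ over all partitions $\mcp$ of $V$. An optimal packing and an optimal partition can be found deterministically in $O(kmn(n+p))$ time.
\end{restatable}

The formula is an instance of the matroid intersection theorem, and we do not claim it as new. Our contribution is its proof in Section~\ref{sec:packing}, which establishes the formula and the algorithm together in about a page. The only fact about forests that it needs is that a forest with $t$ components has $n-t$ edges.

\subsection{Related Work}\label{sec:related}

\paragraph{Earlier Proofs.}
In \cite{CCWZ25}, Theorem~\ref{thm:compute} is reduced to parametric submodular minimization. For the structural theorems, the acyclic-trimmable sets are shown to form a matroid, its rank is computed by matroid intersection, and Edmonds' packing and covering theorems are applied to it.

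If each trimming is coloured by its hedge, Theorems~\ref{thm:decompose} and~\ref{thm:trim} together characterize when there are $k$ colour-disjoint rainbow spanning trees. In this form they are older. Lu and Wang \cite{LW20} credit the result to Schrijver \cite{Sch03} and give two proofs. One combines matroid union with matroid intersection. The other is elementary: it compares packings lexicographically through an iterated deletion process, and shows that an exchange along a cycle would improve an extremal packing. Kaiser's short proof for graphs \cite{Kai12} also rests on a lexicographic choice and an exchange. Our proof has no extremal choice, exchange along a cycle, or augmenting path, and its polynomial running time is immediate.

\paragraph{Auctions.}
Our algorithm is an auction, with move counters as prices. Auctions for matroid intersection go back to \cite{FZ95,SI95} and were revisited in \cite{BT24}. The closest algorithm is that of Huang and Kobayashi \cite{HK26}, which repeatedly adds a cheapest element that is addable in the first matroid and evicts an element to restore independence in the second. Our rule is a variant of theirs, for $k$ graphic matroids against a partition matroid, with one price per hedge. Their analysis uses basis exchange and gross substitutes to keep the current set inside a cheapest base, and bounds the approximation ratio by weight splitting. Reading a dual solution off a level set, as we do, is familiar from push-relabel algorithms for matroids \cite{FM12,Qua23}. The simplification here is Lemma~\ref{lem:certificate}, which obtains exact optimality directly from a repeated partition and the order of the last moves.

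\subsection{Preliminaries}\label{sec:prelim}

A hedge lies in $\delta(\mcp)$ exactly when one of its trimmings joins two parts of $\mcp$. The \emph{components} of $(V,A)$ are the components of the graph on $V$ formed by all trimmings of all hedges in $A$. Isolated vertices count as components, both here and in forests. We say that a hedge \emph{extends} a forest $F$ if one of its trimmings joins two components of $F$. Hence, if no hedge of $A$ extends $F$, then each component of $(V,A)$ lies within a component of $F$.

\section{Packing Forests in Hedgegraphs}\label{sec:packing}

This section proves Theorem~\ref{thm:minmax}. We start with the easy inequality.

\begin{lemma}\label{lem:upper}
For every partition $\mcp$ of $V$, every $k$-packing has size at most $|\delta(\mcp)|+k(n-|\mcp|)$.
\end{lemma}
\begin{proof}
Each forest has at most $n-|\mcp|$ edges inside the parts of $\mcp$. The edges between parts, over all the forests, have distinct owners in $\delta(\mcp)$.
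\end{proof}

The following algorithm attains this bound.

\begin{framed}
\noindent Start with $k$ edgeless forests $F_1,\dots,F_k$ and a counter $c(e)=0$ for every hedge $e$.

\smallskip
\noindent While some hedge with counter less than $n$ extends some forest:
\begin{enumerate}
\item Among these hedges pick one, $e$, with the smallest counter. Pick a forest $F_i$ and a trimming $\{u,v\}$ of $e$ that joins two components of $F_i$.
\item \emph{Move} $e$: delete the edge it owns, if any, add $\{u,v\}$ to $F_i$ with owner $e$, and increase $c(e)$ by one.
\end{enumerate}
\end{framed}

The deleted edge may belong to $F_i$ itself. A deletion cannot connect $u$ to $v$, so the forests always form a $k$-packing. Each hedge moves at most $n$ times, so the algorithm stops. A hedge that has moved owns the edge added at its last move.

\begin{lemma}\label{lem:certificate}
When the algorithm stops, some partition $\mcp$ satisfies $\sum_i|F_i|\ge|\delta(\mcp)|+k(n-|\mcp|)$.
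\end{lemma}
\begin{proof}
For $0\le\ell\le n$, let $A_\ell$ be the set of hedges whose final counter is less than $\ell$, and let $\mcp_\ell$ be the partition into components of $(V,A_\ell)$. Each of these $n+1$ partitions coarsens the previous one and has between $1$ and $n$ parts. So we can fix $\ell<n$ with
\[
\mcp:=\mcp_\ell=\mcp_{\ell+1}.
\]
The two descriptions of $\mcp$ give two facts.
\begin{enumerate}
\item[(a)] \emph{Every hedge in $\delta(\mcp)$ has moved, and its counter just before its last move was at least $\ell$.} Indeed, $\mcp=\mcp_{\ell+1}$, so such a hedge is not in $A_{\ell+1}$.
\item[(b)] \emph{Just before any move of a hedge with counter at least $\ell$, and also at the end, each forest connects the vertices of each part of $\mcp$.} Indeed, the hedges of $A_\ell$ have counters below $\ell$ throughout. If one of them extended a forest at such a moment, the algorithm would have picked a smaller counter or would not have stopped. Now use $\mcp=\mcp_\ell$.
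\end{enumerate}

Fix $i$. Let $a_1,\dots,a_{d_i}$ be the edges of the final forest $F_i$ with owners in $\delta(\mcp)$, listed in the order of their owners' last moves. Starting from $\mcp$, go through this list and merge the classes containing the two ends of each edge.

Every step merges two \emph{different} classes. To see this, consider the moment just before the last move of the owner of $a_s$. At that moment $F_i$ contained $a_1,\dots,a_{s-1}$, and by (a) and (b) it connected each part of $\mcp$. It therefore connected each class formed by the first $s-1$ steps. But it did not connect the two ends of $a_s$.

We thus finish with $|\mcp|-d_i$ classes. The final $F_i$ connects each of them, by (b) and because it contains $a_1,\dots,a_{d_i}$. So it has at most $|\mcp|-d_i$ components, which means that
\[
|F_i|\ge d_i+n-|\mcp|.
\]
Sum over $i$, noting that $\sum_i d_i=|\delta(\mcp)|$ by (a).
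\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:certificate} prove the min-max relation and show that the final packing and the partition $\mcp$ are optimal. There are at most $mn$ moves. Each takes $O(k(n+p))$ time, by labelling the components of every forest and scanning the hyperedges. Finding $\mcp$ takes a further $O(n(n+p))$ time. This proves Theorem~\ref{thm:minmax}.

\section{Partition Connectivity and Decompositions}\label{sec:consequences}

We now deduce the remaining statements of Section~\ref{sec:results}. All but the covering theorem use the following special case of Theorem~\ref{thm:minmax}.

\begin{lemma}\label{lem:trees}
We have $\pc_G\ge k$ if and only if $G$ has a $k$-packing of size $k(n-1)$, that is, one in which every forest is a spanning tree.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:minmax}, such a packing exists if and only if $|\delta(\mcp)|+k(n-|\mcp|)\ge k(n-1)$ for all $\mcp$. This inequality rearranges to $|\delta(\mcp)|\ge k(|\mcp|-1)$.
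\end{proof}

\thmcompute*
\begin{proof}
Clearly $\pc_G\le m$. Run the algorithm for $k=1,\dots,m$. By Lemma~\ref{lem:trees}, $\pc_G$ is the largest $k$ for which it returns $k$ spanning trees, or $0$ if there is no such $k$.
\end{proof}

\thmtrim*
\begin{proof}
This is Lemma~\ref{lem:trees} with $k=1$.
\end{proof}

\thmdecompose*
\begin{proof}
By Theorem~\ref{thm:trim}, such sets exist exactly when $G$ has a $k$-packing of spanning trees. Apply Lemma~\ref{lem:trees}.
\end{proof}

\thmcover*
\begin{proof}
Such a splitting exists exactly when $G$ has a $k$-packing of size $m$. By Theorem~\ref{thm:minmax}, this happens if and only if $|\delta(\mcp)|+k(n-|\mcp|)\ge m$ for all $\mcp$. Finally, $m-|\delta(\mcp)|=|E[\mcp]|$.
\end{proof}

Running the algorithm for $k=1,\dots,m$ also finds the least $k$ for which such a splitting exists, if there is one.

\cororient*
\begin{proof}
Suppose $\pc_G\ge k$. Take the $k$ trees from Lemma~\ref{lem:trees} and direct them away from $r$. For each arc $(u,v)$, select a hyperedge of its owner that contains $u$ and $v$, with head $v$. Orient the other hedges arbitrarily. If $r\in U\subsetneq V$, then each tree has an arc leaving $U$, and these arcs give $k$ selected hyperedges as required.

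Conversely, take such an orientation and a partition $\mcp$. For each part $S$ avoiding $r$, the choice $U=V\setminus S$ gives $k$ hedges of $\delta(\mcp)$ with heads in $S$. Each hedge has only one head, so $|\delta(\mcp)|\ge k(|\mcp|-1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One counter per hedge suffices to compute partition connectivity and to prove the packing, trimming, covering, and orientation theorems for hedgegraphs. Since no form of these theorems was assumed, the argument also reproves their classical versions for graphs and hypergraphs. We have not addressed the separate results of \cite{CCWZ25} on weak partition connectivity, approximate connectivity, sampling, and sparsification; for the complexity of the first of these, see \cite{WW26}.

The theorems above concern unweighted hedgegraphs, as do their statements in \cite{CCWZ25}. Integer weights can be modelled by parallel hedges. This preserves the structural results, but the running time is then only pseudo-polynomial, whereas submodular minimization handles weights in strongly polynomial time. Is there an equally simple rule that runs in polynomial time when the weights are given in binary?

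\end{document}
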